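\documentclass{article}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Hem}{H_{\textnormal{em}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fD}{\mathfrak{D}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
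\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{The relativistic Vlasov--Maxwell system as a limit of lattice quantum electrodynamics.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the three-dimensional relativistic Vlasov--Maxwell system, without regularization, from quantum electrodynamics. The microscopic model is the Hamiltonian lattice theory of a second-quantized Dirac field coupled to a quantized Maxwell field. It contains spin, antiparticles, the Dirac sea and photons beyond the Compton frequency. We let the charge go to zero, and then the lattice spacing.

We first prove an averaging lemma for operators, based on the Pauli principle, which shows that the short waves of the field have no macroscopic effect. It follows that arbitrary states of bounded energy density are governed in the limit, on any time interval, by weak solutions of a Vlasov--Maxwell system. We then use a modulated energy to show that the limit follows a given solution of the relativistic system as long as its fields are Lipschitz, with an error proportional to the lattice spacing.
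\end{abstract}

\section{Introduction}

\subsection{The models under study}

Our subject is the microscopic origin of the Vlasov--Maxwell system
\begin{eqnarray}
\label{VM1}
&&\partial_t f^\pm + v\cdot\nabla_q f^\pm \pm (E+v\times B)\cdot\nabla_p f^\pm = 0,\\
\label{VM2}
&&\partial_t E = \curl B - j,\qquad \partial_t B=-\curl E,
\end{eqnarray}
where
\begin{eqnarray}
\label{VM3}
j:=\int v\,(f^+-f^-)\,dp .
\end{eqnarray}
The unknowns $f^+$ and $f^-$ are the densities of two species of opposite charges. They depend on the time $t$, on the position $q$ in a fixed torus $\TT:=(\R/\ell\Z)^3$ and on the momentum $p$. The electromagnetic field $F:=(E,B)$ depends on $(t,q)$. The \emph{relativistic} system corresponds to $p\in\R^3$ and $v=v_0(p):=p/\sqrt{1+|p|^2}$. The relations
\begin{equation}
\label{constr}
\div E=\int (f^+-f^-)\,dp,\qquad \div B=0
\end{equation}
are preserved by the evolution, and we regard them as conditions on the data.

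The microscopic model is quantum electrodynamics (QED) on a lattice, in Hamiltonian form \cite{KS}, with a noncompact gauge field and Wilson fermions \cite{Wilson}. The Planck constant, the speed of light and the mass are equal to $1$. There remain the lattice spacing $a\in(0,1]$ and the charge $\eps>0$. A plasma of density of order one has a plasma frequency of order $\eps$, so we observe it over lengths and times of order $1/\eps$. We therefore take
\[
\Lambda:=(a\Z/na\Z)^3,\qquad \eps=\frac{\ell}{na},\qquad n\to\infty,
\]
and a site $x\in\Lambda$ has the macroscopic position $q=\eps x\in\TT$.

Let $\nabla^+$ and $\nabla^-$ be the forward and backward difference quotients on $\Lambda$. A gauge field is a map $A:\Lambda\to\R^3$, where $A_j(x)$ is attached to the link from $x$ to $x+a\mathbf e_j$. We identify two gauge fields which differ by $\nabla^+\lambda$ with $\eps\lambda$ valued in $2\pi\Z$, and we call $\mathbb A$ the quotient. The Hilbert space is $L^2(\mathbb A;\mathfrak F)$, where $\mathfrak F$ is the fermionic Fock space over $\ell^2(\Lambda;\CC^4)$, with annihilation operators $\psi_{x,s}$, $1\leq s\leq 4$. The field operators are
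\[
\bE_j(x):=ia^{-3}\frac{\partial}{\partial A_j(x)},\qquad \bB:=\nabla^+\times A,\qquad \bF:=(\bE,\bB).
\]
The Hamiltonian is
\begin{equation}
\label{Ham}
H:=\dG(D_A)+\Hem,\qquad \Hem:=\frac{a^3}{2}\sum_{x\in\Lambda}|\bF(x)|^2 ,
\end{equation}
where $\dG(O):=\sum_{x,x'}\psi_x^*O_{xx'}\psi_{x'}$ and
\[
D_A:=\sum_{j=1}^3\alpha_j\frac{\tau_j-\tau_j^*}{2ia}+\beta\Big(1+\sum_{j=1}^3\frac{2-\tau_j-\tau_j^*}{2a}\Big).
\]
Here $\alpha_j,\beta$ are the Dirac matrices and $(\tau_jw)(x):=e^{-i\eps aA_j(x)}w(x+a\mathbf e_j)$. The first term in \eqref{Ham} is bounded, so $H$ is self-adjoint on the domain of $\Hem$. A state evolves, in macroscopic time, by
\[
\Psi(t):=e^{-itH/\eps}\Psi .
\]
The \emph{physical} states are those on which the Gauss law
\begin{equation}
\label{Gauss}
\nabla^-\cdot\bE(x)=\eps a^{-3}(\psi_x^*\psi_x-2)
\end{equation}
holds. They form a closed invariant subspace. Our estimates are valid in the whole Hilbert space.

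The main result, Theorem \ref{main}, reads informally as follows. Assume that the initial states have a bounded energy per unit volume, and that their macroscopic observables concentrate on the initial value of a solution of the relativistic system with Lipschitz fields. Then at later times, with probability tending to one as $\eps\to0$, these observables lie within $O(a)$ of that solution. Nothing is assumed about the microscopic structure of the states.

\subsection{A comparison with some earlier derivations}

In physics, \eqref{VM1}--\eqref{VM3} is obtained from QED by writing the equation of a gauge-invariant Wigner operator and replacing the quantized field by a classical one \cite{VGE,BGR}. To our knowledge this closure had not been justified for a quantized Dirac field coupled to a quantized Maxwell field.

The rigorous results start from other models. For classical extended charges, Golse \cite{Golse} obtained a regularized Vlasov--Maxwell system, and Lazarovici \cite{Laza} let the radius of the charges shrink with their number. For $N$ fermions with a pair potential, the Vlasov limit goes back to Narnhofer and Sewell \cite{NS} and Spohn \cite{Spohn}; see \cite{CLS} for singular potentials and \cite{CS} for an external magnetic field. The closest work is that of Leopold \cite{Leopold}, which builds on Leopold and Saffirio \cite{LS}. It starts from the spinless Pauli--Fierz Hamiltonian and from states close to the product of a semiclassical Slater determinant and a coherent state. It gives, with a rate, the non-relativistic Vlasov--Maxwell system for charges of a fixed macroscopic size.

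Our scaling is the same as in \cite{Leopold}, with $N$ of order $\eps^{-3}$. However, our ultraviolet cutoff is of order $N^{1/3}/a$ in macroscopic units, instead of order one. The field at a site then fluctuates by an amount of order $a^{-2}$, even in the vacuum, so that it does not become classical as $\eps\to0$. Moreover pairs can be created. In return, the limit is the relativistic system for point charges.

We identify this limit with an idea from the work of Moussa and Sueur \cite{MS} on sprays with gyroscopic effects, where it is adapted from Brenier \cite{Brenier}. In \cite{MS} a kinetic phase acts as a source for a field and feels a gyroscopic force. Its kinetic energy is added to the squared distance between the field and a reference field, so that the exchanges of energy cancel. The argument is run on this modulated energy alone, because the true energy gives no control. Here too the energy of the quantum states is of no use as $a\to0$, since we assume no bound on it that is uniform in $a$. Unlike in \cite{MS}, our reference solution is not monokinetic. We give the role of the spray to the particles which have left a neighbourhood of its support, and we absorb the effect of the other particles in the reference field through a law of Biot--Savart type.

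Let us also say what is not proved. The limit $\eps\to0$ is taken before $a\to0$, and we have no rate in $\eps$. The opposite order would require a construction of continuum QED at fixed charge, which is not available. Beyond the lifespan of a Lipschitz solution we only obtain weak solutions, along subsequences.

\subsection{Plan of the paper}

Section \ref{tools} contains a discrete version of the gauge-covariant calculus (see \cite{MP} for the continuous one) and the Heisenberg equations that we need.

In Section \ref{aver} we remove the short waves of the field from these equations. This is an operator version of velocity averaging \cite{GLPS,DL}, where the anticommutation relations replace the $L^2$ bound on the density. Interband terms are treated as in \cite{GMMP}.

In Section \ref{weakc} we let $\eps\to0$ at fixed $a$, by a compactness argument in the spirit of \cite{NS,Spohn}. We also construct physical states with prescribed macroscopic data.

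In Section \ref{cont} we let $a\to0$ and prove the main theorem. Besides \cite{MS}, the modulated energy owes to Loeper \cite{Loeper} the control of a field by a weak norm of the density. It also uses the gain of regularity due to subluminal velocities \cite{GS,BGP}.

\subsection{A few conventions}

Up to Section \ref{weakc} included, $a$ is fixed. Constants may then depend on $a$, on $\ell$ and on the test functions, but not on $\eps$.

The Brillouin zone is $\BB:=(\R/\frac{2\pi}{a}\Z)^3$, identified when needed with a cube centered at $0$. The symbol of $D_0$ is
\[
h(p):=\sum_j\alpha_j\frac{\sin ap_j}{a}+\beta\Big(1+\sum_j\frac{1-\cos ap_j}{a}\Big)=e_a(p)S(p),
\]
where $S^2=1$ and the scalar $e_a\geq1$ is real analytic. We set $P_\pm:=(1\pm S)/2$ and $v_a:=\nabla e_a$. Note that $|v_a|\leq\sqrt3$, that $e_a(p)=1$ only for $p=0$, and that $v_a-v_0=O(a)$ on compact sets, with all derivatives. For a matrix $m(p)$ we set $\diag m:=P_+mP_++P_-mP_-$, and we call $m$ off-diagonal if $\diag m=0$. The matrices $\partial_jS$ and $[h,m]$ are off-diagonal. Conversely,
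\begin{equation}
\label{offd}
\diag m=0\quad\Longrightarrow\quad m=i[h,m_1]\ \text{ with }\ m_1:=\frac{Sm}{2ie_a}.
\end{equation}

We write $M(E,B):=(\curl B,-\curl E)$. On the lattice,
\[
i[\Hem,\bF]=(\nabla^-\times\bB,-\nabla^+\times\bE).
\]
The right side is a Fourier multiplier applied to $\bF$. Its symbol $M_a(k)$ is skew-Hermitian, with eigenvalues $0$ and $\pm i\omega(k)$, where $\omega(k)^2:=a^{-2}\sum_j|e^{iak_j}-1|^2$. One has
\begin{equation}
\label{om}
\tfrac2\pi|k|\leq\omega(k)<e_a(k)\quad\text{on }\BB .
\end{equation}

We set $\cE:=1+\eps^3\sum_x|\bF(x)|^2$ and $\|\Psi\|_\cE:=\|\cE^{1/2}\Psi\|$. Since $\eps^3|\Lambda|$ is constant, $\eps^3\dG(D_A)$ is bounded uniformly in $\eps$. The conservation of $H$ thus gives
\begin{equation}
\label{energy}
\|\Psi(t)\|_\cE\leq C\|\Psi\|_\cE\quad\text{for all }t .
\end{equation}
For an operator $X$ we write $\dot X:=\frac i\eps[H,X]$, and
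\begin{itemize}
\item $X=O_0(\eta)$ if $\|X\|\leq C\eta$,
\item $X=O_1(\eta)$ if $\|X\Psi\|+\|X^*\Psi\|\leq C\eta\|\Psi\|_\cE$ for all $\Psi$,
\item $X=O_2(\eta)$ if $|\langle\Psi',X\Psi\rangle|\leq C\eta\|\Psi'\|_\cE\|\Psi\|_\cE$ for all $\Psi,\Psi'$.
\end{itemize}
Each property implies the next one. Computations are made on $\bigcap_mD(\cE^m)$. This space is invariant under the field operators, under the unitary groups generated by $\Hem$ or by linear combinations of the fields, and under the bounded operators used below. By the Dyson series it is invariant under all the unitary groups that we use.

\section{A few tools from gauge-covariant calculus}
\label{tools}

\subsection{Wilson lines}

For $x\in\Lambda$ and $y\in a\Z^3$, let $\gamma(x,y)$ be the path from $x$ to $x+y$ which moves successively by $y_1\mathbf e_1$, $y_2\mathbf e_2$ and $y_3\mathbf e_3$. Set
\[
U(x,y):=\exp\Big(-i\eps\int_{\gamma(x,y)}A\Big).
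\]
We have $[\bE_j(x'),U(x,y)]=\eps a^{-2}\nu\,U(x,y)$, where $\nu$ is the signed number of passages of the path through the link $(x',j)$. Hence
\begin{equation}
\label{W1}
i[\Hem,U(x,y)]=i\eps\,U(x,y)\int_{\gamma(x,y)}\bE+O_0(\eps^2|y|^2),
\end{equation}
and the same is true with the two factors in the opposite order.

By the discrete Stokes formula,
\begin{equation}
\label{W2}
U(x,z)\,U(x+z,y)=e^{-i\eps\Phi_{z,y}(x)}\,U(x,y+z),
\end{equation}
where $\Phi_{z,y}(x)=\sum_w\mu_{z,y}(w)\cdot\bB(x+w)$ is the flux through a surface bounded by the three paths. We choose this surface once and for all in $a\Z^3$, so that $\mu_{z,y}$ is independent of $\eps$, is supported in $|w|\leq C(|y|+|z|)$, and satisfies $\sum_w|\mu_{z,y}(w)|\leq C(|y|+|z|)^2$. Its sum is the vector area of the loop:
\begin{equation}
\label{area}
\sum_w\mu_{z,y}(w)=\tfrac12\,z\times y+\mathsf s(z)+\mathsf s(y)-\mathsf s(y+z),
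\end{equation}
with $\mathsf s(y):=\frac12\int_{\gamma(0,y)}x\times dx$.

\subsection{Macroscopic observables}

Let $\sigma(q,p)=\sum_{y\in a\Z^3}\hat\sigma(q,y)e^{ip\cdot y}$ be a smooth function on $\TT\times\BB$ with values in the $4\times4$ matrices. We define
\[
(\Op(\sigma)w)(x):=\sum_y\hat\sigma(\eps x,y)\,U(x,y)\,w(x+y),\qquad Q(\sigma):=\eps^3\dG(\Op(\sigma)).
\]
Thus $D_A=\Op(h)$, and $\|Q(\sigma)\|\leq C\|\sigma\|_{C^4}$.

\begin{Definition}
For smooth functions $\varphi:\TT\times\BB\to\R$ and $\xi=(\xi^E,\xi^B):\TT\to\R^6$ we set
\[
N^\pm(\varphi):=\tfrac12\big(Q(\varphi P_\pm)+Q(\varphi P_\pm)^*\big),\qquad
\cF(\xi):=(a\eps)^3\sum_x\xi(\eps x)\cdot\bF(x).
\]
A macroscopic observable is a real linear combination of such operators and of the identity.
\end{Definition}

We extend $N^\pm$ and $\cF$ to complex test functions by linearity. The largest density allowed by the Pauli principle is $\bar f:=2(2\pi)^{-3}$. Antiparticles are holes in the negative band, so the observables which correspond to $f^\pm$ are
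\begin{equation}
\label{holes}
\mathbf f^+(\varphi):=N^+(\varphi),\qquad \mathbf f^-(\varphi):=\bar f\iint\varphi\,dq\,dp-N^-\big(\varphi(q,-p)\big).
\end{equation}

\begin{Lemma}
\label{basic}
\begin{enumerate}[(a)]
\item For any smooth $\sigma$,
\[
Q(\sigma)^*=Q(\sigma^*)+O_1(\eps),\qquad \eps^3\dG\big(\Op(\sigma)^*\Op(\sigma)\big)=Q(\sigma^*\sigma)+O_1(\eps).
\]
In particular $Q(\varphi P_\pm)=N^\pm(\varphi)+O_1(\eps)$.
\item If $X$ and $X'$ are macroscopic observables, then $X=O_1(1)$, $[X,X']=O_0(\eps^3)$ and $\|e^{isX}\Psi\|_\cE\leq e^{C|s|}\|\Psi\|_\cE$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a) we write out the kernels and use \eqref{W2}. The two sides differ by shifts of size $O(\eps|y|)$ in the first argument of $\hat\sigma$, and by factors $e^{\pm i\eps\Phi}$. These factors commute with $U$ and $\psi$, and $|e^{\pm i\eps\Phi}-1|\leq\eps|\Phi|$. We conclude with the rapid decay of $\hat\sigma$ and the bound $\eps^3\sum_x\|\bF(x)\Psi\|\leq C\|\Psi\|_\cE$.

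The last bound also gives $X=O_1(1)$. Next, $[\dG(O),\dG(O')]=\dG([O,O'])$ has norm at most $8|\Lambda|\,\|O\|\,\|O'\|$, so the commutator of two operators $Q$ is $O_0(\eps^3)$. The operators $[\cF(\xi),U(x,y)]$ and $[\cF(\xi),\bF(x)]$ are respectively $O_0(\eps^4|y|)$ and $O_0(\eps^3)$, which settles the other commutators. Finally $[\cE,X]=2a^{-3}\eps^3[\Hem,X]=O_2(1)$ by \eqref{W1}, and we apply the Gronwall lemma to $\|e^{isX}\Psi\|_\cE^2$.
\end{proof}

\subsection{Observables which are linear in the field}

Fix $\kappa$ in the dual lattice $\TT^*:=\frac{2\pi}{\ell}\Z^3$. Let $c(p,k)=\sum_y\hat c(y,k)e^{ip\cdot y}$ be a function on $\BB\times\BB$ whose values are linear maps from $\CC^6$ to the $4\times4$ matrices. It may depend on $\eps$, and it need not be regular in $k$. We set
\[
[c]:=\sum_y(1+|y|)^2\sup_k|\hat c(y,k)|\leq C\sup_k\|c(\cdot,k)\|_{C^6}.
\]
Let $\bF^y$ be the image of $\bF$ by the Fourier multiplier $\hat c(y,\cdot)$ on $\Lambda$, and define
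\begin{equation}
\label{defL}
\cL(c):=\eps^3\sum_{x,y}\sum_{s,s'}e^{i\eps\kappa\cdot x}\,\psi^*_{x,s}\,U(x,y)\,\psi_{x+y,s'}\,\bF^y_{ss'}(x).
\end{equation}
The uncoupled dynamics acts on $c$ through the operator
\[
(\fD c)(p,k):=ih(p+k)\,c(p,k)-ic(p,k)\,h(p)+c(p,k)\circ M_a(k).
\]

\begin{Lemma}
\label{linear}
We have $\cL(c)=O_1([c])$ and $i[H,\cL(c)]=\cL(\fD c)+O_2(\eps[c])$, with constants independent of $c$.
\end{Lemma}

\begin{proof}
Set $c_y:=\sup_k|\hat c(y,k)|$. The Plancherel formula for functions with values in a Hilbert space gives
\begin{equation}
\label{Planch}
\eps^3\sum_x\big(\|\bF^y(x)\Psi\|^2+\|\bF^y(x)^*\Psi\|^2\big)\leq Cc_y^2\|\Psi\|_\cE^2 .
\end{equation}
The kernel of the multiplier is bounded by $c_y$, so $[\bF^y_{ss'}(x),U(x,y')]$ is the product of $U(x,y')$ by a scalar of size $O(\eps|y'|c_y)$. The first claim follows from the Cauchy--Schwarz inequality in $x$.

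For the second claim we apply the Leibniz rule to \eqref{defL}, keeping $\bF^y$ on the right. There are four contributions.

The commutator of $\Hem$ with $\bF^y$ gives exactly $\cL(c\circ M_a)$.

The operator $[\dG(D_A),\bF(x)]$ has norm $O(\eps)$ for each $x$. By the Plancherel formula again, the commutator of $\dG(D_A)$ with $\bF^y$ contributes $O_0(\eps[c])$.

In the commutator of $\Hem$ with $U$ we use \eqref{W1} with the electric field on the left, where it acts on $\Psi'$. By \eqref{Planch} this contributes $O_2(\eps[c])$.

Finally, the commutator of $\dG(D_A)$ with $\psi^*U\psi$ is computed from \eqref{W2}, where $z$ ranges over the support $\{0,\pm a\mathbf e_j\}$ of $\hat h$. Replace the factors $e^{-i\eps\Phi}$ and $e^{i\eps\kappa\cdot z}$ by $1$. Since the translation of $\bF^y$ by $z$ multiplies its symbol by $e^{ik\cdot z}$, we get $\cL\big(ih(p+k)c-ich(p)\big)$. The error is $O_2(\eps[c])$, as we see by letting $e^{-i\eps\Phi}-1$ act on $\Psi'$.
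\end{proof}

The operators $\cL(c)$ appear as the quantum Lorentz force.

\begin{Lemma}
\label{Ehren}
Let $\sigma(q,p)=e^{i\kappa\cdot q}\sigma_0(p)$ with $\sigma_0$ smooth. Then
\begin{equation}
\label{E1}
\dot Q(\sigma)=\tfrac i\eps\,Q([h,\sigma])+O_1(1).
\end{equation}
If $\sigma_0=\varphi_0P_\pm$ with $\varphi_0$ scalar, then
\begin{equation}
\label{E2}
\dot Q(\sigma)=Q(\nabla_ph\cdot\nabla_q\sigma)+\cL(c)+O_2(\eps),
\end{equation}
where $c$ is smooth on $\BB\times\BB$, is independent of $\eps$, and satisfies
\begin{equation}
\label{E3}
\diag\big(c(p,0)(E,B)\big)=(E\pm v_a\times B)\cdot\nabla\varphi_0\;P_\pm .
\end{equation}
Moreover, for any smooth $\xi$,
\begin{equation}
\label{E4}
\dot\cF(\xi)=-\cF(M\xi)-Q(\xi^E\cdot\nabla_ph)+O_1(\eps).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{W2}, $([D_A,\Op(\sigma)]w)(x)$ is the sum over $y$ and $z$ of
\[
\Big(\hat h(z)\hat\sigma(\eps x+\eps z,y)e^{-i\eps\Phi_{z,y}(x)}-\hat\sigma(\eps x,y)\hat h(z)e^{-i\eps\Phi_{y,z}(x)}\Big)U(x,y+z)\,w(x+y+z).
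\]
An expansion to order zero in $\eps$, together with \eqref{W1}, gives \eqref{E1}. At order one we use $|e^{-i\eps\Phi}-1+i\eps\Phi|\leq\eps^2\Phi^2/2$. When $[h,\sigma]=0$ we get \eqref{E2}, where $\cL(c)$ collects the terms
\[
i\hat\sigma\int_\gamma\bE\qquad\text{and}\qquad \hat h\hat\sigma\,\Phi_{z,y}-\hat\sigma\hat h\,\Phi_{y,z}.
\]
The function $c$ is smooth because $\hat\sigma_0$ decays rapidly.

The value at $k=0$ is found by taking constant fields. We use \eqref{area}, in which $\mathsf s(z)=0$. The contribution of $\mathsf s(y+z)$ vanishes since $[h,\sigma_0]=0$. We obtain
\[
c(p,0)(E,B)=E\cdot\nabla\sigma_0-\frac12\sum_{j,l}B\cdot(\mathbf e_j\times\mathbf e_l)\,\{\partial_jh,\partial_l\sigma_0\}+[h,\sigma_1],
\]
where $\{\cdot,\cdot\}$ is the anticommutator and $\hat\sigma_1(y):=B\cdot\mathsf s(y)\,\hat\sigma_0(y)$. Since $\{S,\partial_jS\}=0$,
\[
\{\partial_jh,\partial_l\sigma_0\}=\pm2\,\partial_je_a\,\partial_l\varphi_0\,P_\pm+e_a\,\partial_l\varphi_0\,\partial_jS\pm\tfrac12e_a\varphi_0\{\partial_jS,\partial_lS\}.
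\]
The second term is off-diagonal. The third one is symmetric in $(j,l)$ and disappears in the sum. This proves \eqref{E3}.

For \eqref{E4}, the commutator with $\Hem$ gives $-\cF(M\xi)+O_1(\eps)$ after a summation by parts. On the other hand $i[\dG(D_A),\bE_j(x)]=a^{-3}\dG(\partial D_A/\partial A_j(x))$, and
\[
\sum_x\xi_j^E(\eps x)\frac{\partial D_A}{\partial A_j(x)}=-\eps\Op(\xi_j^E\partial_jh)+O(\eps^2)
\]
in operator norm.
\end{proof}

\section{Averaging of the short waves}
\label{aver}

The force $\cL(c)$ in \eqref{E2} involves all the frequencies of the field, and the high ones are not small. We show that only the frequencies $|k|\leq L\eps$ matter, where $L$ is large but independent of $\eps$.

\begin{Definition}
An operator $W$ depending on $\eps$ and $L$ is negligible if $W=\dot Y+Z$ with $Y=O_1(\varrho)$ and $Z=O_2(\varrho)$, where the constants are independent of $L$ and $\varrho=\varrho(\eps,L)$ satisfies
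\[
\lim_{L\to\infty}\limsup_{\eps\to0}\varrho=0 .
\]
We write $W\approx W'$ when $W-W'$ is negligible.
\end{Definition}

Let $\widehat\bF(\kappa):=|\Lambda|^{-1}\sum_xe^{-i\eps\kappa\cdot x}\bF(x)$ for $\kappa\in\TT^*$. Its components are of the form $\cF(\xi)$ with $\xi$ complex.

\begin{Proposition}
\label{closure}
Let $\varphi$ and $\xi$ be real trigonometric polynomials. Define $\varphi^\pm_i$ by the identity $\sum_{i=1}^6\varphi_i^\pm F_i=(E\pm v_a\times B)\cdot\nabla_p\varphi$ for $F=(E,B)\in\R^6$. Then
\begin{eqnarray}
\label{C1}
\dot N^\pm(\varphi)&\approx&\pm N^\pm(v_a\cdot\nabla_q\varphi)+\sum_{\kappa'\in\TT^*,\,|\kappa'|\leq L}\ \sum_{i=1}^6N^\pm(e^{i\kappa'\cdot q}\varphi_i^\pm)\,\widehat\bF_i(\kappa'),\\
\label{C2}
\dot\cF(\xi)&\approx&-\cF(M\xi)-N^+(v_a\cdot\xi^E)+N^-(v_a\cdot\xi^E).
\end{eqnarray}
\end{Proposition}

The proof rests on two lemmas. The first one expresses the Pauli principle: in the limit, the norm $[c]$ in Lemma \ref{linear} can be replaced by an $L^2$ norm in $p$.

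\begin{Lemma}
\label{Pauli}
Assume that $[c]$ is bounded as $\eps\to0$ and that $\sup_k\|c(\cdot,k)\|_{L^2(\BB)}\leq\eta$. Then $\cL(c)=O_2(\eta+o(1))$ as $\eps\to0$, with a constant independent of $c$.
\end{Lemma}

\begin{proof}
The terms with $|y|>R$ in \eqref{defL} contribute $O_1(R^{-2}[c])$. We may therefore restrict the sum to $|y|\leq R$, with $R$ fixed. By linearity we may also assume that $c$ acts only on $\bE$, or only on $\bB$.

Fix $x$ and $s$. For $b=(y,s')$ set
\[
\chi_b:=U(x,y)\psi_{x+y,s'},\qquad m_b:=\bF^y_{ss'}(x),\qquad Y_{x,s}:=\sum_b\chi_bm_b .
\]
For small $\eps$ the sites $x+y$ are distinct, so $\{\chi_b^*,\chi_{b'}\}=\delta_{bb'}$. The operators $m_b$ and their adjoints commute with each other. They commute with $\chi_{b'}$ and $\chi_{b'}^*$ up to the addition of scalars of size $O(\eps)$. Hence
\begin{eqnarray*}
\|Y_{x,s}\Psi\|^2&=&\sum_{b,b'}\langle m_b\Psi,\chi_b^*\chi_{b'}m_{b'}\Psi\rangle,\\
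\|Y_{x,s}^*\Psi\|^2&=&\sum_{b,b'}\big\langle(m_b+O(\eps))\Psi,\chi_{b'}\chi_b^*(m_{b'}+O(\eps))\Psi\big\rangle .
\end{eqnarray*}
Adding these identities, we find
\[
\|Y_{x,s}\Psi\|^2\leq2\sum_b\|m_b\Psi\|^2+C'\eps^2\|\Psi\|^2,
\]
where $C'$ depends on $R$ and on the bound for $[c]$. The Plancherel formula, in $x$ and then in $p$, gives
\[
\eps^3\sum_{x,y}\|\bF^y(x)\Psi\|^2\leq C\sup_k\sum_y|\hat c(y,k)|^2\,\|\Psi\|_\cE^2\leq C\eta^2\|\Psi\|_\cE^2 .
\]
Since $\|\cL(c)\Psi\|\leq\eps^3\sum_{x,s}\|Y_{x,s}\Psi\|$, the Cauchy--Schwarz inequality ends the proof.
\end{proof}

For fixed $(p,k)$ the eigenvalues of $\fD$ are the numbers $i\Omega$, where
\[
\Omega(p,k):=\theta\,e_a(p+k)-\theta'e_a(p)+m\,\omega(k),\qquad\theta,\theta'\in\{\pm1\},\quad m\in\{0,\pm1\}.
\]
The zeros of $\Omega$ describe the exchange of a photon with a particle or with a pair. The second lemma says that they are rare, uniformly in $k$.

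\begin{Lemma}
\label{reso}
For every choice of $\theta,\theta',m$,
\[
\lim_{\delta\to0}\ \sup_{k\neq0}\int_\BB\frac{\delta^2\omega(k)^2}{\delta^2\omega(k)^2+\Omega(p,k)^2}\,dp=0 .
\]
\end{Lemma}

\begin{proof}
Consider sequences $\delta_n\to0$ and $k_n\to k$, with $k_n\neq0$. By dominated convergence it is enough to show that, along a subsequence, the integrand tends to $0$ almost everywhere.

Let $k\neq0$. The function $\Omega(\cdot,k)$ is analytic, and we check that it is not identically zero. If $\theta\neq\theta'$, then $|\Omega(0,k)|\geq1$ by \eqref{om}. If $\theta=\theta'$ and $\Omega(\cdot,k)\equiv0$, an integration in $p$ gives $m=0$. Then $e_a(k)=e_a(0)$, which is false.

Let $k=0$. If $\theta\neq\theta'$, then $|\Omega(p,k_n)|\geq2-\omega(k_n)$, and we are done. If $\theta=\theta'$, we may assume that $k_n/\omega(k_n)$ tends to a unit vector $\mathbf u$. Then $\Omega(p,k_n)/\omega(k_n)$ tends to the analytic function $\theta\,\mathbf u\cdot v_a(p)+m$. If this function were identically zero, we would again have $m=0$. Then $e_a$ would be constant on a line through the origin, which is false.
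\end{proof}

\begin{proof}[Proof of Proposition \ref{closure}]
If $\sigma$ is an off-diagonal symbol, and a trigonometric polynomial in $q$, then \eqref{offd} and \eqref{E1} give $Q(\sigma)=\eps\dot Q(\sigma_1)+O_1(\eps)$ for a smooth $\sigma_1$. Hence $Q(\sigma)\approx0$. As $\diag\nabla h=v_a(P_+-P_-)$, we deduce \eqref{C2} from \eqref{E4}. In the same way the first term in \eqref{E2} produces the first term in \eqref{C1}.

Now let $c$ be as in \eqref{E2}, and let $\mathbf 1_L$ be the indicator function of $\{|k|\leq L\eps\}$. We claim that
\begin{equation}
\label{claim}
\cL(c)\approx\cL\big(\mathbf 1_L\diag c(p,0)\big).
\end{equation}

For the long waves, use \eqref{offd} to write $c(p,0)-\diag c(p,0)=i[h,g_0]$ with $g_0(p)$ smooth. Then
\[
\mathbf 1_Lc=\mathbf 1_L\diag c(p,0)+\fD(\mathbf 1_Lg_0)+r_0,\qquad[r_0]\leq CL\eps .
\]
By Lemma \ref{linear} the last two terms have negligible contributions.

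For the short waves, let $\delta\in(0,1)$ and set $g:=(1-\mathbf 1_L)(\delta\omega+\fD)^{-1}c$. If $\Pi_m(k)$ is the spectral projection of $M_a(k)$ for the eigenvalue $im\omega(k)$, then
\[
g(p,k)=(1-\mathbf 1_L)\sum_{\theta,\theta',m}\frac{P_\theta(p+k)\,\big(c(p,k)\circ\Pi_m(k)\big)\,P_{\theta'}(p)}{\delta\omega(k)+i\Omega(p,k)} .
\]
The function $\omega/(\delta\omega+i\Omega)$ and its derivatives in $p$ are bounded uniformly in $k$, by constants depending on $\delta$. For $\theta=\theta'$ this is because the derivatives of $\Omega/\omega$ are bounded. For $\theta\neq\theta'$ it is because $\omega+|\Omega|\geq2$. Set $r:=\delta\omega g$. Using \eqref{om} and Lemma \ref{reso}, we get
\[
[g]\leq\frac{C_\delta}{L\eps},\qquad[r]\leq C_\delta,\qquad\sup_k\|r(\cdot,k)\|_{L^2}\leq\eta(\delta),
\]
where $\eta(\delta)\to0$ as $\delta\to0$. Since $(1-\mathbf 1_L)c=\fD g+r$, Lemmas \ref{linear} and \ref{Pauli} yield
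\[
\cL\big((1-\mathbf 1_L)c\big)=\dot Y+O_2\Big(\frac{C_\delta}{L}+\eta(\delta)+o(1)\Big),\qquad Y:=\eps\cL(g)=O_1\Big(\frac{C_\delta}L\Big).
\]
We choose $\delta=\delta(L)\to0$ so slowly that $C_\delta/L\to0$. This proves \eqref{claim}.

The frequencies of $\Lambda$ in the support of $\mathbf 1_L$ are the points $\eps\kappa'$ with $\kappa'\in\TT^*$ and $|\kappa'|\leq L$. We use \eqref{E3} and sum over the Fourier modes of $\varphi$ in $q$. This gives \eqref{C1} with $Q(\,\cdot\,P_\pm)$ in place of $N^\pm(\cdot)$. On the right side we may replace the former by the latter, by Lemma \ref{basic}(a). It remains to take the self-adjoint part of both sides and to reorder the products with Lemma \ref{basic}(b).
\end{proof}

\section{Derivation of a kinetic system at weak coupling}
\label{weakc}

\subsection{The limit of arbitrary states}

\begin{Definition}
A weak solution of $(\mathrm{VM}_a)$ on $[0,T]$ is a solution in the sense of distributions of \eqref{VM1}--\eqref{VM3}, with $p\in\BB$ and $v=v_a$, such that $0\leq f^\pm\leq\bar f$, the functions $f^\pm$ are weakly continuous in time, and $F\in C([0,T];L^2(\TT))$.
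\end{Definition}

By mollification, the Vlasov equation may then be tested against Lipschitz functions of $(t,q,p)$. In what follows, the law of an observable in a state is its spectral measure.

\begin{Theorem}
\label{compact}
Let $a\in(0,1]$ and $T>0$. Let $(\Psi^\eps)$ be unit vectors with $\sup_\eps\|\Psi^\eps\|_\cE<\infty$. For any sequence $\eps\to0$ there are a subsequence and a random weak solution $(f^\pm,F)$ of $(\mathrm{VM}_a)$ on $[0,T]$ with the following property. For every $t\in[0,T]$ and all real smooth $\varphi^\pm$ and $\xi$, the law of
\[
\mathbf f^+(\varphi^+)+\mathbf f^-(\varphi^-)+\cF(\xi)
\]
in the state $\Psi^\eps(t)$ converges narrowly to the law of
\[
\iint\big(\varphi^+f^+(t)+\varphi^-f^-(t)\big)\,dq\,dp+\int\xi\cdot F(t)\,dq .
\]
\end{Theorem}

We will use the superposition principle of Ambrosio and Trevisan.

\begin{Theorem}[\cite{AT}, Theorem 7.1]
\label{super}
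Let $V=(V_i):\R^\N\to\R^\N$ be a Borel map, and let $(\nu_t)_{t\in[0,T]}$ be a narrowly continuous family of probability measures on $\R^\N$. Assume that $\int_0^T\int|V_i|\,d\nu_t\,dt<\infty$ for each $i$. Assume also that $\frac d{dt}\int\Theta\,d\nu_t=\int V\cdot\nabla\Theta\,d\nu_t$ in the sense of distributions, for every function $\Theta$ of finitely many coordinates which is $C^1$ and bounded with its gradient. Then there is a probability measure on $C([0,T];\R^\N)$ with time marginals $\nu_t$, concentrated on curves whose coordinates are absolutely continuous and satisfy $z_i'=V_i(z)$ almost everywhere.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{compact}]
By density we may take $\Psi^\eps$ in $\bigcap_mD(\cE^m)$. We write $\langle\cdot\rangle_t$ for the expectation in $\Psi^\eps(t)$, and we use \eqref{energy} throughout.

\emph{Step 1: limit laws.} Let $(X_i)_{i\in\N}$ enumerate the observables $N^\pm(\varphi)$ and $\cF(\xi)$, where $\varphi$ and $\xi$ run through the real orthonormal trigonometric bases. For a finitely supported real sequence $\lambda$, set $X_\lambda:=\sum\lambda_iX_i$. By \eqref{E1} and \eqref{E4} we have $\dot X_\lambda=O_1(1)$. Lemma \ref{basic}(b) then shows that
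\begin{equation}
\label{Duh}
\tfrac i\eps[H,e^{isX_\lambda}]=i\int_0^se^{irX_\lambda}\dot X_\lambda\,e^{i(s-r)X_\lambda}\,dr=O_1(1),\qquad 0\leq s\leq1 .
\end{equation}
The same formula applies to the derivatives in $\lambda$. Hence $\langle e^{iX_\lambda}\rangle_t$ is locally Lipschitz in $t$ and in finitely many coordinates of $\lambda$, uniformly in $\eps$. Along a subsequence it converges locally uniformly. Since
\begin{equation}
\label{Weyl}
e^{iX}e^{iX'}=e^{i(X+X')}+O_0(\eps^3)
\end{equation}
for macroscopic observables, the limit is positive definite in $\lambda$. By the theorems of Bochner and Kolmogorov, it is the characteristic function of a probability measure $\nu_t$ on $\R^\N$, which is narrowly continuous in $t$.

\emph{Step 2: their support.} The Bessel inequality on $\Lambda$ and the Fatou lemma show that, $\nu_t$-almost surely, the field coordinates are the Fourier coefficients of some $F\in L^2(\TT)$, with
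\begin{equation}
\label{L2}
\int\|F\|_{L^2}^2\,d\nu_t\leq C .
\end{equation}
Since $\|N^\pm(\varphi)\|\leq C\|\varphi\|_{C^4}$, the other coordinates define two distributions $n^\pm$ on $\TT\times\BB$. Up to a constant, any macroscopic observable $X$ differs from some $X_\lambda$ by $O_1(\eta)$, with $\eta$ as small as we wish. Its law therefore converges to the law of the corresponding function of $(n^\pm,F)$.

Let $\varphi$ be real and smooth, and set $O:=\Op(\varphi P_\pm)$ and $W:=\eps^3\dG(O^*O)$. For each $A$ we have
\[
0\leq W\leq\eps^3\operatorname{Tr}(O^*O)=\bar f\iint\varphi^2+o(1),
\]
where the $o(1)$ is uniform in $A$. By Lemma \ref{basic}(a), $X:=N^\pm(\varphi^2)$ equals $W+O_1(\eps)$. The Duhamel formula and Lemma \ref{basic}(b) give $\langle e^{isX}-e^{isW}\rangle_t\to0$ for each $s$. Thus $0\leq\langle n^\pm,\varphi^2\rangle\leq\bar f\iint\varphi^2$ almost surely. Using a countable dense set of functions $\varphi$, we conclude that almost surely $n^\pm$ are functions with
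\begin{equation}
\label{bounds}
0\leq n^\pm\leq\bar f .
\end{equation}

\emph{Step 3: the Liouville equation.} On the set where $F\in L^2$ and \eqref{bounds} holds, define $V_i$ to be
\begin{equation}
\label{V1}
\iint n^\pm\big(\pm v_a\cdot\nabla_q\varphi+(E\pm v_a\times B)\cdot\nabla_p\varphi\big)\quad\text{if }X_i=N^\pm(\varphi),
\end{equation}
\begin{equation}
\label{V2}
-\int F\cdot M\xi-\iint(n^+-n^-)\,v_a\cdot\xi^E\quad\text{if }X_i=\cF(\xi).
\end{equation}
Set $V=0$ elsewhere. Define $V^L$ in the same way, with $F$ replaced in \eqref{V1} by its projection on the frequencies $|\kappa'|\leq L$.

Fix $\lambda$ and write $X:=X_\lambda$. Proposition \ref{closure} gives $\dot X=\mathbf V^L+\dot Y+Z$, where $\mathbf V^L$ is the corresponding combination of the right sides of \eqref{C1} and \eqref{C2}. We insert this in \eqref{Duh} with $s=1$, take the expectation and integrate in time. The contribution of $Z$ is $O(\varrho)$. By the Leibniz rule and \eqref{Duh},
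\[
\langle e^{irX}\dot Ye^{i(1-r)X}\rangle_t=\frac d{dt}\langle e^{irX}Ye^{i(1-r)X}\rangle_t+O(\varrho),
\]
so the contribution of $\dot Y$ is $O(\varrho)$ too. For fixed $L$, $\mathbf V^L$ commutes with $e^{irX}$ up to $O_1(\eps^3)$. Therefore
\begin{equation}
\label{Liou}
\langle e^{iX}\rangle_t-\langle e^{iX}\rangle_0=i\int_0^t\langle\mathbf V^Le^{iX}\rangle_s\,ds+O(\varrho)+o(1).
\end{equation}

The integrand is a finite combination of terms $\langle X'X''e^{iX}\rangle_s$, where $X'$ is the identity or some $N^\pm(\varphi)$, and $X''$ is the identity or some $\cF(\xi)$, with real test functions. Replace $X''$ by $(e^{i\tau X''}-1)/(i\tau)$. By the spectral theorem the error is at most
\[
\tfrac\tau2\,\|X''X'\Psi^\eps(s)\|\,\|X''e^{iX}\Psi^\eps(s)\|\leq C\tau .
\]
The same replacement for the bounded operator $X'$ also costs $C\tau$. By \eqref{L2}, the same errors are made on the corresponding integrals against $\nu_s$. The resulting products of exponentials converge, by \eqref{Weyl}. Letting $\tau\to0$, we find that the integrand in \eqref{Liou}, which is bounded, tends to $\int\lambda\cdot V^L(z)\,e^{i\lambda\cdot z}\,d\nu_s(z)$.

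We let $\eps\to0$ and then $L\to\infty$. Since $|V^L_i|\leq C_i(1+\|F\|_{L^2})$ and $V_i^L\to V_i$ pointwise, we obtain the equation of Theorem \ref{super} for $\Theta(z)=e^{i\lambda\cdot z}$. It follows for the other test functions by Fourier inversion and approximation.

\emph{Step 4: trajectories.} Theorem \ref{super} provides a random curve $(n^\pm,F)$. Almost surely $F(0)\in L^2$, and the curve lies in the set of Step 3 for almost every $t$. By continuity, \eqref{bounds} holds for all $t$. The current $\int v_a(n^+-n^-)\,dp$ is then bounded, because $\BB$ is compact. By \eqref{V2}, $F$ solves the Maxwell equations with this current, so $F\in C([0,T];L^2)$. Set
\[
f^+:=n^+,\qquad f^-(t,q,p):=\bar f-n^-(t,q,-p),
\]
in accordance with \eqref{holes}. Since $v_a$ is odd, \eqref{V1} and \eqref{V2} become the weak form of \eqref{VM1}--\eqref{VM3}.
\end{proof}

\subsection{States with prescribed macroscopic data}

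\begin{Definition}
\label{adm}
Let $f_0^\pm:\TT\times\BB\to[0,\bar f]$ be measurable and let $F_0\in L^2(\TT)$. A family of unit vectors $(\Psi^\eps)$ has the macroscopic data $(f_0^\pm,F_0)$ if $\sup_\eps\|\Psi^\eps\|_\cE<\infty$ and if, for all real smooth $\varphi$ and $\xi$, the laws of $\mathbf f^\pm(\varphi)$ and $\cF(\xi)$ in $\Psi^\eps$ converge to the Dirac masses at $\iint\varphi f_0^\pm$ and $\int\xi\cdot F_0$.
\end{Definition}

For such a family, the random solution of Theorem \ref{compact} starts almost surely from $(f_0^\pm,F_0)$. The definition does not require the energy to converge to that of the data. It allows, for instance, a positive density of hard photons. Let us check that it is not empty.

\begin{Proposition}
\label{states}
Assume that $(f_0^\pm,F_0)$ is as in Definition \ref{adm}, satisfies \eqref{constr}, and that $\int_\TT B_0=0$. Then there is a family of physical states with these macroscopic data.
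\end{Proposition}

\begin{proof}
The bound obtained below for $\limsup\|\Psi^\eps\|_\cE$ depends only on $a$, $\ell$ and $\|F_0\|_{L^2}$. By a diagonal argument we may thus assume that $f_0^\pm$ are continuous, and that $B_0$ and the divergence-free part $E_{0,\perp}$ of $E_0$ are trigonometric polynomials. Write $B_0=\curl\mathcal A$, where $\mathcal A$ is a divergence-free trigonometric polynomial. Let $n^\pm$ be related to $f_0^\pm$ as in Step 4 above.

Every gauge field can be written $A_\perp+\nabla^+\lambda$ with $\nabla^-\cdot A_\perp=0$. In $\mathbb A$ the second component ranges over a compact torus, whose measure we normalize. We take
\[
\Psi^\eps(A_\perp+\nabla^+\lambda):=\Xi(A_\perp)\exp\Big(i\eps\sum_x\lambda(x)(\psi_x^*\psi_x-2)\Big)\Sigma ,
\]
where $\Xi$ is a normalized Gaussian and $\Sigma$ is a Slater determinant with exactly $2|\Lambda|$ fermions. This vector is well defined and satisfies \eqref{Gauss}. In terms of $\Xi\otimes\Sigma$, the operator $Q(\sigma)$ acts with $A=A_\perp$. The electric field acts as $\bE_\perp+\bE_\parallel$, where $\bE_\perp$ is conjugate to $A_\perp$ and $\bE_\parallel$ is the lattice gradient determined by \eqref{Gauss}.

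To define $\Xi$, take the ground state of $\Hem$ in the nonconstant modes of $A_\perp$, and a Gaussian of variance one in its mean value. Translate this state in position and momentum, so that the expectations of $A_\perp$ and $\bE_\perp$ are the divergence-free lattice projections of $\eps^{-1}\mathcal A(\eps x)$ and $E_{0,\perp}(\eps x)$. The covariance matrices of $\bE_\perp$ and $\bB$ are bounded on $\ell^2(\Lambda)$. These two fields therefore have a bounded energy density and the required macroscopic limits. The variance of $A_\perp(x)$ is bounded, because $|\Lambda|^{-1}\sum_{k\neq0}\omega(k)^{-1}\leq C$. Consequently
\begin{equation}
\label{Ucl}
\big\|\big(U(x,y)-e^{-i\mathcal A(\eps x)\cdot y}\big)\Xi\big\|\leq C\eps(1+|y|)^2 .
\end{equation}
We may thus replace $U$ by this phase in $Q(\sigma)$.

To define $\Sigma$, cut $\Lambda$ into cubes of $R^3$ sites, with $R:=\lfloor\eps^{-1/2}\rfloor$, leaving out $o(|\Lambda|)$ sites. On a cube of macroscopic center $q_c$, consider the orthonormal basis
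\[
R^{-3/2}e^{i(p+\mathcal A(q_c))\cdot x}\,w,\qquad p\in\tfrac{2\pi}{aR}\Z^3\cap\BB,
\]
where $w$ runs through an orthonormal basis of eigenvectors of $h(p)$. In such a vector the expectation of $\Op(\sigma)$ is $w^*\sigma(q_c,p)w+o(1)$, uniformly. Occupy these vectors independently, with probability $n^\pm(q_c,p)/\bar f$ when $w$ is in the range of $P_\pm(p)$. By the law of large numbers there is a choice for which the expectation of $N^\pm(\varphi)$ tends to $\iint\varphi\,n^\pm$ for every smooth $\varphi$. By \eqref{constr} the total charge is zero, so the number of occupied vectors is $2|\Lambda|+o(|\Lambda|)$. We change $o(|\Lambda|)$ occupations to make it equal to $2|\Lambda|$. In a Slater determinant the variance of $\dG(O)$ is at most $\operatorname{Tr}(O^*O)$. Hence the laws of $N^\pm(\varphi)$ concentrate.

Finally, $\omega(k)\geq c\eps$ on the nonzero frequencies of $\Lambda$, so \eqref{Gauss} gives the operator bound $\eps^3\sum_x|\bE_\parallel(x)|^2\leq C$. The macroscopic Fourier coefficients of $\bE_\parallel$ are determined by those of the charge density. By \eqref{constr} they converge to those of $E_0-E_{0,\perp}$.
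\end{proof}

\section{Continuum limit}
\label{cont}

From now on the constants are independent of $a$. A compactly supported function of $p\in\R^3$ is regarded, for small $a$, as a function on $\BB$.

\subsection{Weak solutions}

We begin with a statement which needs no regularity and holds for arbitrary $T$.

\begin{Proposition}
\label{weaksol}
Let $f_0^\pm$ be compactly supported with values in $[0,\bar f]$, and let $F_0\in L^2(\TT)$. For a sequence $a\to0$, consider weak solutions of $(\mathrm{VM}_a)$ on $[0,T]$ with these data. Then a subsequence converges weakly, for every $t$, to a finite-energy solution in the sense of distributions of the relativistic Vlasov--Maxwell system with the same data.
\end{Proposition}

\begin{proof}
For fixed $a$ the current is bounded, so the energy identity holds for \eqref{VM2}. Testing \eqref{VM1} against $e_a$, we see that $\iint e_a(f^++f^-)+\frac12\|F\|_{L^2}^2$ is conserved. By \eqref{om}, this bounds $\|F\|_{L^2}$ and $\iint|p|f^\pm$ uniformly in $a$. The equations give equicontinuity in time in the sense of distributions. Hence a subsequence converges weakly for every $t$. The currents converge as well, because $|v_a|\leq\sqrt3$.

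For the force term we need the compactness in $L^2_{t,q}$ of $\int\eta f^\pm dp$, where $\eta\in C_c^\infty(\R^3)$. We have
\[
(\partial_t+v_a\cdot\nabla_q)(\eta f^\pm)=g_0+\div_pg_1,
\]
where $\eta f^\pm$, $g_0$ and $g_1$ are bounded in $L^2$ and supported in a fixed ball in $p$. For small $a$ the map $v_a$ is a diffeomorphism on a neighbourhood of this ball, with uniform bounds, and we take it as the new variable. We then use the averaging lemma of \cite{DL}: if a function and its image by $\partial_t+v\cdot\nabla_q$ are bounded in $L^2$ and $L^2_{t,q}H^{-1}_v$ respectively, then its smooth compactly supported averages in $v$ are bounded in $H^{1/4}_{\rm loc}$. Since our averages are also bounded in $L^\infty$, they are compact in $L^2_{t,q}$.
\end{proof}

\subsection{Lipschitz solutions}

\begin{Definition}
A Lipschitz solution on $[0,T]$ is a solution $(g^\pm,F_*)$ in the sense of distributions of the relativistic Vlasov--Maxwell system, such that $F_*=(E_*,B_*)$ is Lipschitz on $[0,T]\times\TT$, and such that $g^\pm$ are compactly supported, weakly continuous in time and valued in $[0,\bar f]$.
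\end{Definition}

Classical solutions with compact support which respect the Pauli bound are of this kind. The densities may also be discontinuous, as they are for a Fermi gas at zero temperature. Here is our main result.

\begin{Theorem}
\label{main}
Let $(g^\pm,F_*)$ be a Lipschitz solution on $[0,T]$. There are $a_0>0$ and $C>0$, depending only on this solution, on $\ell$ and on $T$, for which the following holds. Let $a\leq a_0$, and let $(\Psi^\eps)$ have the macroscopic data $(g^\pm(0),F_*(0))$. Then, for every $t\in[0,T]$ and all real smooth $\varphi$ and $\xi$, the probability in the state $e^{-itH/\eps}\Psi^\eps$ of each of the events
\[
\Big|\mathbf f^\pm(\varphi)-\iint\varphi\,g^\pm(t)\Big|\leq Ca\|\varphi\|_{W^{1,\infty}},\qquad
\Big|\cF(\xi)-\int\xi\cdot F_*(t)\Big|\leq Ca\|\xi\|_{L^2}
\]
tends to $1$ as $\eps\to0$.
\end{Theorem}

In particular the macroscopic observables converge in probability to the solution $(g^\pm,F_*)$ when $\eps\to0$ and then $a\to0$. The bound on $\|\Psi^\eps\|_\cE$ may depend on $a$ in an arbitrary way.

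\begin{proof}
By Theorem \ref{compact}, applied to an arbitrary sequence $\eps\to0$, it is enough to prove a deterministic estimate. We show that every weak solution $(f^\pm,F)$ of $(\mathrm{VM}_a)$ with initial value $(g^\pm(0),F_*(0))$ satisfies
\begin{equation}
\label{goal}
\|F(t)-F_*(t)\|_{L^2}\leq Ca,\qquad\Big|\iint\varphi\,(f^\pm-g^\pm)(t)\Big|\leq Ca\|\varphi\|_{W^{1,\infty}} .
\end{equation}
The theorem then follows, with a doubled constant.

The vector fields $b^\pm:=(v_0,\pm(E_*+v_0\times B_*))$ are Lipschitz and divergence free on $\TT\times\R^3$, so $g^\pm$ is transported by the flow of $b^\pm$. Choose a smooth function with values in $[0,1]$ which vanishes on the supports of $g^\pm(0)$ and equals $1$ outside a compact set. Let $\vartheta^\pm$ be its transport by this flow, and set
\[
\zeta^\pm:=(\vartheta^\pm)^2,\qquad\chi^\pm:=1-\zeta^\pm,\qquad u^\pm:=\chi^\pm f^\pm-g^\pm .
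\]
The functions $\vartheta^\pm$ are Lipschitz, and there is $R$ such that $\chi^\pm$ and $u^\pm$ vanish for $|p|\geq R$. We take $a_0$ so small that $\BB$ contains the ball of radius $R+2$. We have
\begin{equation}
\label{split}
f^\pm-g^\pm=u^\pm+\zeta^\pm f^\pm .
\end{equation}
The last term is the one which plays the role of the spray.

Write $\delta F=(\delta E,\delta B):=F-F_*$. The density $f^\pm$ is transported by $b^\pm+w^\pm$, where
\[
w^\pm:=\big(v_a-v_0,\ \pm(\delta E+v_a\times\delta B+(v_a-v_0)\times B_*)\big).
\]
Let $W(t)$ be the sum of the $L^2$ norms of $w^\pm(t)$ on $\{|p|\leq R\}$. Then
\begin{equation}
\label{w}
W\leq C(a+\|\delta F\|_{L^2}).
\end{equation}
Since $\chi^\pm$ is transported by $b^\pm$,
\begin{equation}
\label{equ}
\partial_tu^\pm+\div_{q,p}(u^\pm b^\pm)=-\chi^\pm\div_{q,p}(f^\pm w^\pm),\qquad u^\pm(0)=0 .
\end{equation}
As $f^\pm\leq\bar f$, the right side is bounded by $CW$ in $H^{-1}(\TT\times\R^3)$. We test \eqref{equ} against functions transported by $b^\pm$, whose flow acts boundedly on $H^1$. This gives
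\begin{equation}
\label{Hm1}
\mathcal U(t):=\sum_\pm\|u^\pm(t)\|_{H^{-1}}\leq C\int_0^tW(s)\,ds .
\end{equation}

The current $j_u:=\int v_0(u^+-u^-)\,dp$ is not controlled in $L^2$ by $\mathcal U$. We therefore add to the reference field the field that $u^\pm$ carry with them.

\begin{Lemma}
\label{BS}
There is a field $G=(G^E,G^B)$ with $G(0)=0$ and
\[
\partial_tG=MG-(j_u,0)+\mathcal R,
\]
such that $\|G\|_{L^2}\leq C\,\mathcal U$, $\|G\|_{L^\infty}\leq C$ and $\|\mathcal R\|_{L^2}\leq C(\mathcal U+W)$.
\end{Lemma}

\begin{proof}
The field of a charge in uniform motion with velocity $v_0=v_0(p)$ has the Fourier coefficients
\[
K(p,\kappa):=\frac{i\big((\kappa\cdot v_0)v_0-\kappa,\ \kappa\times v_0\big)}{|\kappa|^2-(\kappa\cdot v_0)^2},\qquad\kappa\in\TT^*\setminus\{0\}.
\]
If $M(\kappa)$ is the symbol of $M$, a direct computation gives
\begin{equation}
\label{Kid}
-i(\kappa\cdot v_0)K=M(\kappa)K-(v_0,0).
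\end{equation}
We set $K(p,0):=0$ and define $G$ by its Fourier coefficients in $q$:
\[
\widehat G(\kappa):=\int K(p,\kappa)\,(\widehat u^+-\widehat u^-)(\kappa,p)\,dp .
\]
For $|p|\leq R+1$ the speed $|v_0|$ stays away from $1$. On this set $K$ and its derivatives in $p$ are smooth and homogeneous of degree $-1$ in $\kappa\neq0$, with uniform bounds. The part of $K(p,\cdot)$ at frequencies of order $2^m$ thus has a periodic kernel of norm $O(2^{-m})$ in $L^1$. Since $|u^\pm|\leq\bar f$, we get $\|G\|_{L^\infty}\leq C$.

Next, let $K'$ be $K$ or one of its first derivatives in $p$, and let $\eta(p)$ be a cutoff function supported in $|p|\leq R+1$ and equal to $1$ near $\{|p|\leq R\}$. The function $\sum_\kappa c_\kappa\eta(p)K'(p,\kappa)e^{-i\kappa\cdot q}$ has $H^1$ norm at most $C\|c\|_{\ell^2}$. By duality, for any distribution $\rho$ supported in $\{|p|\leq R\}$,
\begin{equation}
\label{dual}
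\Big\|\int K'(p,\kappa)\,\widehat\rho(\kappa,p)\,dp\Big\|_{\ell^2_\kappa}\leq C\|\rho\|_{H^{-1}} .
\end{equation}
This gives the bound on $\|G\|_{L^2}$.

We now differentiate $\widehat G$ by means of \eqref{equ}. By \eqref{Kid}, the transport in $q$ gives $MG-(j_u,0)$, except for the mean value of $j_u$, which is $O(\mathcal U)$. After an integration by parts, the transport in $p$ gives terms of the form \eqref{dual} with $\rho=u^\pm(E_*+v_0\times B_*)$. They are $O(\mathcal U)$, because multiplication by a bounded Lipschitz function is continuous on $H^{-1}$. The right side of \eqref{equ} contributes $O(W)$, again by \eqref{dual}.
\end{proof}

We can now define the modulated energy
\begin{equation}
\label{mod}
\cH(t):=\frac12\int|F-F_*-G|^2\,dq+\sum_\pm\iint e_a\,\zeta^\pm f^\pm\,dq\,dp .
\end{equation}
Both terms are nonnegative and vanish at $t=0$. By \eqref{w} and Lemma \ref{BS},
\begin{equation}
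\label{W}
W^2+\|\delta F\|_{L^2}^2\leq C(\cH+\mathcal U^2+a^2).
\end{equation}

The difference between the currents of $f^\pm$ and of $g^\pm$ is $j_u+j_\zeta+j_a$, where
\[
j_\zeta:=\sum_\pm\pm\int v_a\zeta^\pm f^\pm dp,\qquad j_a:=\sum_\pm\pm\int(v_a-v_0)\chi^\pm f^\pm dp .
\]
We have $\|j_\zeta\|_{L^1}\leq\sqrt3\,\cH$ and $\|j_a\|_{L^\infty}\leq Ca$. By Lemma \ref{BS},
\[
\partial_t(\delta F-G)=M(\delta F-G)-(j_\zeta+j_a,0)-\mathcal R .
\]
For fixed $a$ the source is bounded in $L^2$. The derivative of the first term in \eqref{mod} is therefore
\[
-\int(\delta E-G^E)\cdot j_\zeta-\int(\delta F-G)\cdot\big((j_a,0)+\mathcal R\big).
\]
For the second term we test \eqref{VM1} against $e_a\zeta^\pm$. The magnetic force is gyroscopic: $(v_a\times B)\cdot\nabla e_a=0$. The derivative of this term is thus
\[
\int E\cdot j_\zeta+\sum_\pm\iint e_af^\pm\,w^\pm\cdot\nabla_{q,p}\zeta^\pm .
\]
The product $\delta E\cdot j_\zeta$, for which we have no estimate, cancels in the sum. There remains
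\[
\cH'=\int(E_*+G^E)\cdot j_\zeta-\int(\delta F-G)\cdot\big((j_a,0)+\mathcal R\big)+\sum_\pm\iint e_af^\pm\,w^\pm\cdot\nabla_{q,p}\zeta^\pm .
\]
The first integral is at most $C\cH$, since $E_*$ and $G$ are bounded. The second one is at most $C\cH^{1/2}(a+\mathcal U+W)$ in absolute value. In the third one, $\nabla\zeta^\pm$ is supported in $|p|\leq R$ and $|\nabla\zeta^\pm|\leq C(\zeta^\pm)^{1/2}$. Since $f^\pm\leq\bar f$, it is at most $C\cH^{1/2}W$.

Combining these bounds with \eqref{Hm1} and \eqref{W}, we obtain
\[
\cH(t)+\mathcal U(t)^2\leq C\int_0^t\big(\cH+\mathcal U^2+a^2\big)\,ds .
\]
The Gronwall lemma gives $\cH+\mathcal U^2\leq Ca^2$ on $[0,T]$. The first estimate in \eqref{goal} now follows from \eqref{W}, and the second one from \eqref{split}.
\end{proof}

\end{document}
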